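# Reversible Mealy automata without singular points generate torsion groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** No infinite group generated by a bireversible Mealy automaton is known to act freely on the boundary of its tree. Whether one exists is a question going back to Grigorchuk and Savchuk. We prove that there is none containing an element of infinite order. Only infinite Burnside groups remain, and these are conjectured not to be generated by such automata. For an arbitrary automaton, we prove that a free action forces the group to be virtually nilpotent, unless its Cayley graph retracts onto an infinite graph with a transitive group of elliptic automorphisms. Finally, with no assumption on torsion, we prove that an infinite bireversible group never acts freely on the ends of the free group over its alphabet.

## 1 Mealy automata and the problem of singular points

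An invertible Mealy automaton over an alphabet $\Sigma$ generates a group acting on the boundary $\Sigma^\omega$ of the tree $\Sigma^*$. A boundary point is *singular* if some element fixes it without fixing any of its neighbourhoods pointwise. Grigorchuk and Savchuk [8] noticed that the known essentially free actions of automaton groups all have a singular point, unless the group is virtually abelian, and asked whether this always happens. An essentially free action has no singular point exactly when it is free. So the problem is to find which automaton groups act freely on the boundary.

Bireversible automata are the natural test case, because their actions are always essentially free [14]. D'Angeli, Godin, Klimann, Picantin and Rodaro [4] studied the corresponding question: can an infinite bireversible group have all its boundary stabilizers trivial? They proved that a reversible automaton generating an infinite group without singular points must be bireversible, and they gave necessary conditions on the relations of such a group. For non-torsion bireversible groups, they also characterized the situation where all stabilizers are torsion in terms of the Schreier graphs of the dual automaton. We show that this situation never occurs.

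**Theorem A.** *Let $G$ be generated by an invertible reversible Mealy automaton. If $G$ has an element of infinite order, then there is a periodic singular point which is fixed by an element of infinite order. If moreover the automaton is bireversible, then singular points are dense.*

This answers the bireversible question for every group which is not a torsion group. **It does not cover infinite torsion groups.** Godin and Klimann [7] conjecture that reversible automata generate no such group, and prove it for connected automata of prime size. So the answer is complete for those automata, and it is complete in general if their conjecture holds. Criteria for finding elements of infinite order are given in [3, 10].

Our argument applies to all invertible automata. Call an infinite, connected, locally finite graph a *Burnside graph* if it has a vertex-transitive group of automorphisms in which every element has finite orbits. The Cayley graph of an infinite Burnside group, that is, of an infinite finitely generated torsion group, is an example.

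**Theorem B.** *If an automaton group acts freely on the boundary, then it is virtually nilpotent or its Cayley graph retracts onto a Burnside graph.*

Here "nilpotent" cannot be replaced by "abelian" (Remark 11). Our last result includes the torsion case, but concerns a larger boundary. A bireversible group also acts on the Cayley tree of the free group $F_\Sigma$ [6, 11].

**Theorem C.** *In every infinite group generated by a bireversible Mealy automaton, some non-trivial element fixes an end of $F_\Sigma$.*

Two known tools enter the proofs of Theorems A and B. Helix graphs [1] produce fixed points, as in [4], but the element they produce may be trivial. The labels of an orbit tree are non-increasing along a self-liftable branch [10] (see also [7]), and we use this monotonicity to make that element have infinite order. The resulting closing lemma is related to Willis's tidying procedure [15] and to his theorem that the periodic elements of a totally disconnected locally compact group form a closed set [16]. To apply it to automata that are not bireversible, we construct a vertex-transitive retract of the Cayley graph, the *skeleton*.

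Section 2 fixes notation. Section 3 obtains singular points from unbounded orbits of certain self-maps of the group. Section 4 constructs the skeleton, and Section 5 proves the closing lemma. The three theorems are proved in Section 6.

## 2 Basic notions

### 2.1 Automaton groups and their sections

A *Mealy automaton* consists of a finite stateset $Q$, a finite alphabet $\Sigma$, and, for each $q\in Q$ and $a\in\Sigma$, an output letter $q(a)$ and a next state $q|_a$. All our automata are *invertible*: each map $a\mapsto q(a)$ is a permutation. States act on finite and infinite words by $q(aw)=q(a)\,q|_a(w)$. Throughout, $G$ denotes the group generated by these transformations.

For $g\in G$ and $v\in\Sigma^*$, the *section* $g|_v\in G$ is defined by $g(vw)=g(v)\,g|_v(w)$. We have

$$g|_{vw}=(g|_v)|_w,\qquad (gh)|_w=g|_{h(w)}\,h|_w,\qquad (gh^{-1})|_{h(w)}=g|_w\,(h|_w)^{-1}. \tag{1}$$

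The generating set $S=Q\cup Q^{-1}\cup\{1\}$ is closed under sections. Hence the associated word length satisfies $\|g|_w\|\le\|g\|$.

An automaton is *reversible* if each map $q\mapsto q|_a$ is a permutation of $Q$. It is *bireversible* if both it and its inverse automaton, with stateset $Q^{-1}$, are reversible.

**Lemma 1.** *Let $w\in\Sigma^*$. If the automaton is reversible, then $g\mapsto g|_w$ permutes the finite set $\{q_n\cdots q_1: q_i\in Q\}\subseteq G$, for every $n$. If it is bireversible, then $g\mapsto g|_w$ is a bijection of $G$.*

*Proof.* We may assume that $w$ is a letter $a$. It acts on formal words by

$$q_n\cdots q_1\longmapsto q_n|_{a_n}\cdots q_1|_{a_1},\qquad a_1=a,\quad a_{i+1}=q_i(a_i).$$

By reversibility, the image determines $q_1$, then $a_2$, then $q_2$, and so on. So $a$ permutes the formal words of length $n$. It therefore maps the finite set of their values in $G$ onto itself. In the bireversible case, the same argument applies to the reversible automaton with stateset $Q\sqcup Q^{-1}\sqcup\{1\}$, and shows that $a$ permutes every ball of $G$ centred at $1$. ∎

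A point $\xi\in\Sigma^\omega$ is singular if and only if some $g$ fixes $\xi$ and satisfies $g|_v\ne1$ for every prefix $v$ of $\xi$. For a bireversible automaton, Lemma 1 shows that this just means that $\xi$ has a non-trivial stabilizer.

The action is *topologically free* if $g(v)=v$ and $g|_v=1$ together imply $g=1$. Free actions and essentially free actions are topologically free.

### 2.2 Terminology on graphs

The *Cayley graph* of $G$ joins $x$ to $sx$ for $s\in S$. Its metric is $d(x,y)=\|xy^{-1}\|$, so the right translations $\tau_g(x)=xg$ are isometries.

A *retraction* is an idempotent $1$-Lipschitz map $e\colon G\to G$. It sends a geodesic between two points of $e(G)$ to a path in $e(G)$ with the same endpoints and no greater length. Hence $e(G)$ spans a connected, isometrically embedded subgraph.

An automorphism of a connected locally finite graph is *elliptic* if one of its vertex orbits is finite. In that case all of them are finite.

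## 3 Section maps and commuting pairs

For a word $w$, put $\sigma_w(x)=x|_w$. By (1), the map $\sigma_w\colon G\to G$ is $1$-Lipschitz, and

$$\sigma_{w'}\sigma_w=\sigma_{ww'},\qquad \sigma_w\tau_g=\tau_{g|_w}\sigma_{g(w)}.$$

Thus

$$M=\{\tau_g\sigma_w : g\in G,\ w\text{ a non-empty word}\}$$

is a semigroup of $1$-Lipschitz self-maps of $G$. It is stable under composition with right translations on either side. The elements of $M$ which fix $1$ are the maps $\sigma_w$.

A *commuting pair* consists of $h\in G$ and a non-empty word $u$ such that $h(u)=u$ and $h|_u=h$. If $h\neq1$, then $u^\omega$ is singular: it is fixed by $h$, and $h|_{u^k}=h$ for all $k$.

The next proof follows the helix construction of [1, 4], while keeping track of the order of the element obtained.

**Proposition 2.** *Suppose that $\{f^n(1):n\ge0\}$ is infinite for some $f\in M$. Then there is a commuting pair $(h,u)$ with $h$ of infinite order.*

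*Proof.* Write $f=\tau_g\sigma_w$, and put

$$p_n=f^n(1),\qquad w_n=p_n(w),\qquad g_n=p_{n+1}p_n^{-1}.$$

Since $p_n|_w=p_{n+1}g^{-1}$, the last identity in (1) gives, for all $k,n\ge 0$,

$$(p_kp_n^{-1})(w_n)=w_k,\qquad (p_kp_n^{-1})|_{w_n}=p_{k+1}p_{n+1}^{-1}. \tag{2}$$

In particular $(g_{n+1},w_{n+1})=(g_n|_{w_n},\,g_n(w_n))$. Each of these pairs determines the next. They lie in a finite set, because $\|g_n\|\le\|g_0\|$ and $|w_n|=|w|$. So there are $m\ge0$ and $N\ge1$ with

$$(g_{n+N},w_{n+N})=(g_n,w_n)\qquad\text{for all }n\ge m.$$

For $n\ge m$, put $h_n=p_{n+N}p_n^{-1}=g_{n+N-1}\cdots g_n$. Then $h_{n+N}=h_n$, and (2) gives

$$h_n(w_n)=w_n,\qquad h_n|_{w_n}=h_{n+1}.$$

Hence $h=h_m$ and $u=w_mw_{m+1}\cdots w_{m+N-1}$ form a commuting pair.

Finally, $p_{m+kN}=h^kp_m$ for all $k\geq 0$. If $h$ had finite order, then $p_m$ would be a periodic point of $f$, and the orbit of $1$ would be finite. ∎

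## 4 The skeleton

### 4.1 A vertex-transitive retract

Give the set of self-maps of the discrete set $G$ the topology of pointwise convergence. Composition is jointly continuous. So the closure $\overline M$ is again a semigroup of $1$-Lipschitz maps, stable under composition with right translations. Put

$$K=\{f\in\overline M: f(1)=1\}.$$

This is the closure of the set of maps $\sigma_w$ with $w$ non-empty. Each $f\in K$ sends $x$ into the finite ball of radius $\|x\|$ about $1$, so $K$ is a compact semigroup.

We use the following standard consequence of the structure theorem for minimal ideals [13]: *every non-empty compact Hausdorff topological semigroup $K$ contains an idempotent $e$ such that $eKe$ is a group with identity $e$.* Fix such an $e$ for the rest of the paper.

**Definition 3.** The *skeleton* is the retract $X=e(G)$. We also put

$$\Gamma=\{\,ef{\restriction_X} : f\in\overline M\,\}.$$

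Note that $1\in X$, and that $e$ is the identity on $X$.

**Proposition 4.** *The set $\Gamma$ is a group of isometries of $X$, and it acts transitively on $X$.*

*Proof.* The set $\Gamma$ is closed under composition and contains the identity of $X$. We show that each element has a left inverse.

Let $\alpha=ef{\restriction_X}$ and $x=\alpha(1)$. The map $k=\tau_{x^{-1}}ef$ lies in $\overline M$ and fixes $1$, so it lies in $K$. Since $eKe$ is a group, there is $k'\in K$ with $(ek'e)(eke)=e$. For $y\in X$, this reads

$$ek'e\,\tau_{x^{-1}}(\alpha(y))=y.$$

So the restriction of $ek'e\tau_{x^{-1}}$ to $X$ is a left inverse of $\alpha$ in $\Gamma$.

A monoid in which every element has a left inverse is a group. Its elements and their inverses are $1$-Lipschitz, so they are isometries. For transitivity, let $x\in X$. Then $\tau_xe\in\overline M$ and $e\tau_xe(1)=x$. ∎

### 4.2 Finite skeletons

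The next argument is an averaged form of the growth estimate used for expanding maps [5] and for contracting groups [12].

**Proposition 5.** *If the action of $G$ is topologically free and $X$ is finite, then $G$ is virtually nilpotent.*

*Proof.* Choose $n\ge1$ such that every element of $X$ has length at most $n-1$. Choose a word $w$, of length $\ell\ge1$, such that $\sigma_w$ and $e$ agree on the ball of radius $n$. Put

$$\varepsilon=|\Sigma|^{-\ell},\qquad \theta=1-\varepsilon/n<1.$$

Let $v$ be uniformly distributed in $\Sigma^\ell$. If $\|b\|\le n$, then $\|b|_v\|\le n$ always, and $\|b|_v\|\le n-1$ when $v=w$. So the expectation of $\|b|_v\|$ is at most $n-\varepsilon$.

Now let $\|g\|\le m$. Write $g=b_k\cdots b_1$ with $k=\lceil m/n\rceil$ and $\|b_i\|\le n$. Then

$$g|_v=b_k|_{v_k}\cdots b_1|_{v_1},\qquad v_i=b_{i-1}\cdots b_1(v),$$

and each $v_i$ is uniformly distributed. By linearity of expectation, there is a word $v_g\in\Sigma^\ell$ with

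$$\|g|_{v_g}\|\le k(n-\varepsilon)\le\theta m+n.$$

The map $g\mapsto(v_g,\,g(v_g),\,g|_{v_g})$ is injective. Indeed, if $g$ and $g'$ have the same image, then $g'^{-1}g$ fixes $v_g$ with trivial section, and so is trivial. Writing $\beta(m)$ for the number of elements of length at most $m$, we get

$$\beta(m)\le|\Sigma|^{2\ell}\,\beta(\theta m+n).$$

Fix $\theta'\in(\theta,1)$, and $m_0$ such that $\theta m+n\le\theta'm$ for $m\ge m_0$. After $O(\log m)$ applications of the inequality, the argument of $\beta$ is below $m_0$. Hence $\beta$ is bounded by a polynomial. By Gromov's theorem [9], a finitely generated group of polynomial growth is virtually nilpotent. ∎

## 5 Labels and the closing lemma

Elements of $\Gamma$ come from limits of elements of $M$, whereas Proposition 2 needs an element of $M$ itself. We now show that an infinite orbit survives approximation.

Fix $\alpha\in\Gamma$ and put $x_i=\alpha^i(1)$. Let $O_n\subseteq X^{n+1}$ be the $\Gamma$-orbit of $(x_0,\dots,x_n)$. Deleting the last entry maps $O_{n+1}$ onto $O_n$. So does deleting the first entry, because $(x_1,\dots,x_{n+1})=\alpha(x_0,\dots,x_n)$.

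**Definition 6.** For $(y_0,\dots,y_n)\in O_n$, the *label* $\lambda_n$ is the number of $y\in X$ such that $(y_0,\dots,y_n,y)\in O_{n+1}$.

This number does not depend on the tuple, since $O_n$ is a single orbit. It is positive, and it is finite because $d(y_n,y)=d(x_0,x_1)$. Deleting the first entry shows that $\lambda_{n+1}\le\lambda_n$, which is the monotonicity property of [10] in our setting. We may therefore fix $r$ such that $\lambda_n=\lambda_r$ for all $n\ge r$.

**Lemma 7.** *Let $(y_i)_{i\ge0}$ be a sequence in $X$ such that $(y_j,\dots,y_{j+r+1})\in O_{r+1}$ for every $j\ge 0$. Then $(y_0,\dots,y_n)\in O_n$ for every $n$.*

*Proof.* The claim holds for $n\le r+1$. Suppose that it holds for some $n\ge r+1$, and put

$$E=\{y:(y_0,\dots,y_n,y)\in O_{n+1}\},\qquad E'=\{y:(y_{n-r},\dots,y_n,y)\in O_{r+1}\}.$$

Deleting initial entries gives $E\subseteq E'$. Since $|E|=\lambda_n=\lambda_r=|E'|$, the two sets are equal. By hypothesis $y_{n+1}\in E'$, so $y_{n+1}\in E$. ∎

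**Proposition 8 (closing lemma).** *If $\Gamma$ contains a non-elliptic element, then there is a commuting pair $(h,u)$ with $h$ of infinite order.*

*Proof.* Let $\alpha=ef_0{\restriction_X}$ be non-elliptic, with $f_0\in\overline M$, and keep the notation above. The distances $d(x_0,x_n)$ are unbounded.

Since $ef_0\in\overline M$, some $f\in M$ agrees with $ef_0$ on $x_0,\dots,x_r$. Thus $f^i(1)=x_i$ for $0\le i\le r+1$. Put $y_i=ef^i(1)$ for all $i\geq0$. For every $j\geq0$,

$$(y_j,\dots,y_{j+r+1})=\bigl(ef^j(x_0),\dots,ef^j(x_{r+1})\bigr).$$

The restriction of $ef^j$ to $X$ belongs to $\Gamma$, so this tuple lies in $O_{r+1}$. By Lemma 7, $(y_0,\dots,y_n)\in O_n$ for all $n$. As $e$ is $1$-Lipschitz and $\Gamma$ acts by isometries,

$$d(1,f^n(1))\ \ge\ d(y_0,y_n)\ =\ d(x_0,x_n).$$

So the orbit of $1$ under $f$ is infinite, and Proposition 2 applies. ∎

## 6 Proof of the main theorems

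### 6.1 Reversible automata

*Proof of Theorem A.* Let $P\subseteq G$ be the monoid generated by $Q$. If every element of $P$ had finite order, then $P$ would contain the inverses of its elements, and $G=P$ would be a torsion group. So some $b\in P$ has infinite order.

On each finite set $\{q_n\cdots q_1:q_i\in Q\}$, the map $e$ agrees with some $\sigma_w$, and hence permutes that set by Lemma 1. An idempotent permutation is the identity, so $e$ fixes $P$ pointwise. The element $e\tau_be{\restriction_X}$ of $\Gamma$ therefore sends $b^i$ to $b^{i+1}$ for every $i\ge0$, and is not elliptic. Proposition 8 gives a commuting pair $(h,u)$ with $h$ of infinite order. The point $u^\omega$ is singular and is fixed by $h$.

Now suppose that the automaton is bireversible, and let $v$ be any word. On the stabilizer $G_v$, the map $\sigma_v$ is a homomorphism. By (1), it sends each coset $gG_v$ onto the coset $g|_v\,\sigma_v(G_v)$. Since $G_v$ has finite index and $\sigma_v$ maps $G$ onto $G$, the subgroup $\sigma_v(G_v)$ has finite index too. So $h^k=g|_v$ for some $k\ge1$ and some $g\in G_v$. This non-trivial element $g$ fixes $vu^\omega$. Hence every cylinder contains a singular point. ∎

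**Corollary 9.** *If a connected invertible reversible Mealy automaton with a prime number of states generates an infinite group, then this group has a singular point.*

*Proof.* By the main theorem of [7], an infinite group generated by such an automaton is not a torsion group. Apply Theorem A. ∎

### 6.2 Arbitrary automata

*Proof of Theorem B.* Suppose that $G$ acts freely. By Proposition 8, every element of $\Gamma$ is elliptic. If $X$ is finite, then $G$ is virtually nilpotent by Proposition 5. If $X$ is infinite, then Proposition 4 shows that it is a Burnside graph, and $e$ retracts the Cayley graph onto it. ∎

This proof only needs the action to be topologically free with torsion stabilizers.

For a class containing both the reversible automata and those in which every state can reach an identity state, the conclusion can be stated purely in terms of $G$.

**Corollary 10.** *Suppose that the automaton has a reversible subautomaton which can be reached from every state, and that $G$ acts freely on the boundary. Then $G$ is virtually nilpotent, or the subautomaton generates an infinite Burnside group. In particular, if $G$ is torsion-free, then it is virtually nilpotent.*

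*Proof.* Let $G_0$ be the group generated by the subautomaton. It is closed under sections and acts freely, so it is a torsion group by Theorem A. By Proposition 5, it is enough to prove that $X\subseteq G_0$.

Every element of $S$ has a section in $G_0$. By induction on length, so does every element of $G$. Indeed, let $s\in S$ and suppose that $h|_v\in G_0$. Then $s'=s|_{h(v)}$ lies in $S$, so $s'|_{v'}\in G_0$ for some $v'$. With $v''=(h|_v)^{-1}(v')$, we get

$$(sh)|_{vv''}=s'|_{v'}\,h|_{vv''}\in G_0.$$

Let $x\in X$, and choose a non-empty word $w$ with $x|_w\in G_0$. There is $k\in K$ with $(eke)(e\sigma_we)=e$, so $x=eke(x|_w)$. Every element of $K$ maps $G_0$ into itself, and hence $x\in G_0$. ∎

**Remark 11.** Groups which are not virtually abelian can act freely, as a standard self-similar action of the Heisenberg group shows (see [2, 12] for such actions). Let $H=\mathbb Z^3$, with product

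$$(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy'),$$

and let $\psi(x,y,z)=(2x,2y,4z)$. The set $\Sigma=\{0,1\}^2\times\{0,1,2,3\}$ is a left transversal of $\psi(H)$. The rule $ga=g(a)\,\psi(g|_a)$ defines an action on $\Sigma^*$.

If $(x',y',z')$ is a section of $(x,y,z)$ at a letter, then

$$2|x'|\le|x|+1,\qquad 2|y'|\le|y|+1,\qquad 4|z'|\le|z|+|x|+2|y'|+3.$$

So the generating set $\{|x|\le1,\ |y|\le1,\ |z|\le2\}$ is closed under sections, and is the stateset of an automaton. The stabilizer of a word of length $n$ is conjugate to $\psi^n(H)$. It therefore lies in the kernel of reduction modulo $2^n$. These kernels intersect trivially, so the action on the boundary is free.

### 6.3 Ends of the free group

Suppose that the automaton is bireversible. By Lemma 1, the maps $\sigma_a$ are bijections, so $g\mapsto g|_v$ extends to a right action of $F_\Sigma$ on the set $G$. For $a\in\Sigma$, put

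$$g(a^{-1})=\bigl(g|_{a^{-1}}(a)\bigr)^{-1}.$$

The rule $g(vv')=g(v)\,g|_v(v')$ then extends the action of $G$ to $F_\Sigma$. This is the usual action by automorphisms of the Cayley tree, whose edges join $v$ to $va$ for $a\in\Sigma$ [6, 11]. It fixes the empty word.

*Proof of Theorem C.* Suppose that no non-trivial element fixes an end. By König's lemma, the fixed vertices of each $g\ne1$ form a finite subtree $T_g$. Let $t(g)$ be its number of vertices, and let $o(g)$ be the number of letters of $\Sigma$ fixed by $g$.

For $v\in T_g$, exactly $o(g|_v)$ edges of $T_g$ have the form $(v,va)$ with $a\in\Sigma$. A finite tree has one more vertex than it has edges, so

$$\sum_{v\in T_g}\bigl(1-o(g|_v)\bigr)=1. \tag{3}$$

Let $\mu_n$ be the distribution of a product of $n$ independent uniform elements of $Q\sqcup Q^{-1}\sqcup\{1\}$. By the proof of Lemma 1, taking a section permutes both the formal words of length $n$ and the elements of $G$. Hence $\mu_n(g|_v)=\mu_n(g)$ for all $v\in F_\Sigma$.

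If $v\in T_g$, then $T_{g|_v}=v^{-1}T_g$. So $(g,v)\mapsto(g|_v,v^{-1})$ is an involution of the set of pairs with $g\ne1$ and $v\in T_g$, and it preserves the weight $\mu_n(g)/t(g)$. Using (3) and then this involution, we obtain

$$\sum_{g\ne1}\frac{\mu_n(g)}{t(g)}
=\sum_{g\ne1}\sum_{v\in T_g}\frac{\mu_n(g)}{t(g)}\bigl(1-o(g|_v)\bigr)
=\sum_{g\ne1}\mu_n(g)\bigl(1-o(g)\bigr). \tag{4}$$

Let $n\to\infty$. In every finite quotient of $G$, the image of $\mu_n$ tends to the uniform distribution, since the random walk is irreducible and aperiodic. As $G$ is infinite and residually finite, it follows that $\mu_n(1)\to0$. By the orbit-counting lemma, the right side of (4) tends to $1$ minus the number of $G$-orbits on $\Sigma$. This limit is at most $0$.

On the other hand, fix $g_0\ne1$, and choose $R$ such that $T_{g_0}$ lies in the ball of radius $R$ about the empty word. Every $g$ which agrees with $g_0$ on the ball of radius $R+1$ is non-trivial and has $T_g=T_{g_0}$. These elements form a coset of a normal subgroup of some finite index $I$. So the left side of (4) has lower limit at least $1/(I\,t(g_0))>0$, a contradiction. ∎

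The end given by Theorem C may contain inverse letters, so it need not lie in $\Sigma^\omega$. This is why infinite torsion groups remain outside our answer to the original question. For arbitrary automata, we do not know whether an infinite skeleton on which $\Gamma$ acts elliptically forces a freely acting group $G$ to contain an infinite Burnside group. If it does, then Theorem B shows that every torsion-free automaton group acting freely on the boundary is virtually nilpotent.

## References

1. A. Akhavi, I. Klimann, S. Lombardy, J. Mairesse, and M. Picantin. On the finiteness problem for automaton (semi)groups. *Internat. J. Algebra Comput.*, 22(6), 2012.
2. I. Bondarenko and R. Kravchenko. Finite-state self-similar actions of nilpotent groups. *Geom. Dedicata*, 163:339–348, 2013.
3. P.-E. Caprace and J. Vast. Fractal anti-tori. arXiv:2606.03616, 2026.
4. D. D'Angeli, Th. Godin, I. Klimann, M. Picantin, and E. Rodaro. Boundary dynamics for bireversible and for contracting automaton groups. *Internat. J. Algebra Comput.*, 30:431–449, 2020. See also arXiv:1604.07736.
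5. J. Franks. Anosov diffeomorphisms. In *Global Analysis*, Proc. Sympos. Pure Math. 14, pages 61–93, 1970.
6. Y. Glasner and S. Mozes. Automata and square complexes. *Geom. Dedicata*, 111:43–64, 2005.
7. Th. Godin and I. Klimann. Connected reversible Mealy automata of prime size cannot generate infinite Burnside groups. In *MFCS 2016*, LIPIcs 58, 2016.
8. R. Grigorchuk and D. Savchuk. Self-similar groups acting essentially freely on the boundary of the binary rooted tree. *Contemp. Math.*, 611:9–48, 2014. arXiv:1212.0605.
9. M. Gromov. Groups of polynomial growth and expanding maps. *Publ. Math. IHÉS*, 53:53–73, 1981.
10. I. Klimann, M. Picantin, and D. Savchuk. A connected 3-state reversible Mealy automaton cannot generate an infinite Burnside group. In *DLT 2015*, LNCS 9168, pages 313–325, 2015.
11. O. Macedońska, V. Nekrashevych, and V. Sushchansky. Commensurators of groups and reversible automata. *Dopov. Nats. Akad. Nauk Ukr.*, (12):36–39, 2000.
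12. V. Nekrashevych. *Self-Similar Groups*. Math. Surveys Monogr. 117, Amer. Math. Soc., 2005.
13. K. Numakura. On bicompact semigroups. *Math. J. Okayama Univ.*, 1:99–108, 1952.
14. B. Steinberg, M. Vorobets, and Y. Vorobets. Automata over a binary alphabet generating free groups of even rank. *Internat. J. Algebra Comput.*, 21:329–354, 2011.
15. G. Willis. The structure of totally disconnected, locally compact groups. *Math. Ann.*, 300:341–363, 1994.
16. G. Willis. Totally disconnected groups and proofs of conjectures of Hofmann and Mukherjea. *Bull. Austral. Math. Soc.*, 51:489–494, 1995.
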